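\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsmath,amssymb}
\usepackage{microtype}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\gam}{\gamma}
\newcommand{\dq}{\mathrm{d}_\gam}
\newcommand{\br}[1]{[#1]_\gam}
\newcommand{\vm}{\vec{m}}
\newcommand{\vn}{\vec{n}}

\begin{document}

\begin{center}
{\LARGE\bf Probability currents and the steady state of the\\[0.3em]
boundary-driven multiparticle asymmetric diffusion model\par}
\vspace{2em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Frassek and Sz\'ecs\'enyi showed that the steady state of the multiparticle asymmetric diffusion model (MADM) with integrable reservoirs is a nested Jackson q-integral. We give a short proof of this theorem for all lengths and all values of the parameters. One q-integration by parts shows that the net probability current along any transition of the chain of length $N$ is the difference of two weights of the chain of length $N+1$. The master equation then becomes a telescoping sum. We also show that the normalised solution is positive and unique, find the parameters at which the formula has to be read as a limit, and express the particle current as a ratio of normalisation constants.
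\end{abstract}

\section{Introduction}

The multiparticle asymmetric diffusion model (MADM) of Sasamoto and Wadati \cite{SW} is an integrable particle process on a chain. A site may hold any number of particles, and several of them may jump together. A parameter $0<\gam<1$ sets the bias between the two directions. Reservoirs compatible with integrability were constructed by Frassek \cite{F22}. The steady state of the resulting open chain does not factorise in general, but Frassek and Sz\'ecs\'enyi \cite{FS} proved that it is given by a nested Jackson q-integral.

For $\gam\to1$ the model becomes the open harmonic process \cite{FGK} of spin $1/2$. The steady state of the harmonic process was computed in \cite{FG} and written as a mixture of product measures in \cite{CFGGT,CFFGR}. It has since been rederived from a hidden parameter process \cite{GRT} and from a matrix product algebra \cite{F25}. The proofs in \cite{CFGGT,GRT} split the stationarity condition into one term per site and show that each term vanishes. A general form of this decomposition is developed in \cite{vT}. To our knowledge, the only proof for the MADM is that of \cite{FS}, which follows the same plan. It acts with the Hamiltonian on a product of geometric vectors, regroups the result by sites, and passes to a generating function in $N$ variables. Each site term is then expressed through a q-antiderivative and evaluated with a quadratic identity. Away from the last site this also requires exchanging two Jackson integrals and cancelling the correction term produced by the exchange.

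In this note we check the master equation directly, one configuration at a time, without generating functions or q-antiderivatives of the weights. The key is the identity \eqref{eq:insert}: the net probability current for moving $k$ particles across a bond is obtained by inserting an extra site into that bond, with $k$ or $k-1$ particles on it. Once this is known, the currents entering a configuration cancel by inspection. The identity has two precursors. Its case of the rightmost bond is equivalent to the recursion that \cite[Section~5]{FS} uses to evaluate the measure at $\beta_L=\beta_R$. Moreover, relating currents to weights of a chain of a different length is a classical idea for the open exclusion process \cite{Liggett,DDM,DEHP}, where one removes a site instead of adding one.

Section~\ref{sec:model} defines the process and writes the stationarity condition in terms of currents. The theorem of \cite{FS} is stated in Section~\ref{sec:measure} and proved in Section~\ref{sec:proof}. Section~\ref{sec:norm}, which is not needed for that proof, adds positivity, uniqueness and the particle current. We conclude in Section~\ref{sec:con}. The elementary rules of q-calculus that we use are derived in Appendix~\ref{app:q}.

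\section{The boundary-driven MADM}\label{sec:model}

Throughout, $N\geq1$ and $0<\gam,\beta_L,\beta_R<1$. We write $\br{k}=(1-\gam^k)/(1-\gam)$.

\subsection{The process}

A configuration is a vector $\vm=(m_1,\ldots,m_N)\in\mathbb{N}_0^N$ of occupation numbers, and $|\vm|=m_1+\ldots+m_N$. For $1\leq k\leq m_i$, a group of $k$ particles leaves site $i$ to the right at rate $1/\br{k}$ and to the left at rate $\gam^k/\br{k}$. Particles that jump off the chain are removed. For every $k\geq1$, the reservoirs add $k$ particles to site $1$ at rate $\beta_L^k/\br{k}$ and to site $N$ at rate $(\gam\beta_R)^k/\br{k}$.

To treat bulk and boundaries together, let $\delta_1,\ldots,\delta_N$ be the unit vectors and put
\begin{equation}
\delta_0=\delta_{N+1}=0\,,\qquad (a_0,a_1,\ldots,a_N,a_{N+1})=(\beta_L,1,\ldots,1,\beta_R)\,.
\end{equation}
The transitions then come in pairs, labelled by a bond $0\leq j\leq N$, the number $k\geq1$ of particles that move, and the configuration $\vn\in\mathbb{N}_0^N$ of those that stay:
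\begin{equation}\label{eq:pairs}
\vn+k\delta_j\to\vn+k\delta_{j+1}\quad\text{at rate }\frac{a_j^k}{\br{k}}\,,\qquad
\vn+k\delta_{j+1}\to\vn+k\delta_{j}\quad\text{at rate }\frac{(\gam a_{j+1})^k}{\br{k}}\,.
\end{equation}

\subsection{Stationarity condition}

Given weights $w(\vm)$, the net current from left to right along the pair \eqref{eq:pairs} is
\begin{equation}\label{eq:current}
I_j(\vn,k)=\frac{a_j^k\,w(\vn+k\delta_j)-(\gam a_{j+1})^k\,w(\vn+k\delta_{j+1})}{\br{k}}\,.
\end{equation}
Stationarity means that the net current into every configuration $\vm$ vanishes. The moving particles either sit on a site $i$ of $\vm$ or come from one of the two reservoirs, so the condition is
\begin{equation}\label{eq:stat}
\sum_{i=1}^N\sum_{k=1}^{m_i}\Big[I_{i-1}(\vm-k\delta_i,k)-I_i(\vm-k\delta_i,k)\Big]
+\sum_{k=1}^\infty\Big[I_N(\vm,k)-I_0(\vm,k)\Big]=0\,.
\end{equation}
Substituting \eqref{eq:current} gives, term by term, the master equation written as $H|\mu\rangle=0$ in \cite[Section~2.3]{FS}.

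\section{Stationary measure}\label{sec:measure}

The Jackson integral is defined by
\begin{equation}\label{eq:jackson}
\int_0^a g(t)\,\dq t=(1-\gam)\,a\sum_{\ell=0}^\infty\gam^\ell g(\gam^\ell a)\,,\qquad
\int_a^b=\int_0^b-\int_0^a\,.
\end{equation}
For every length $N$, with the same parameters $\gam,\beta_L,\beta_R$, we define the weights
\begin{equation}\label{eq:w}
w_N(\vm)=\int\mathcal{D}_\gam t^N\prod_{i=1}^N\frac{t_i^{m_i}}{1-t_i}\,,\qquad
\int\mathcal{D}_\gam t^N=\int_{\beta_L}^{\gam\beta_R}\dq t_1\int_{t_1}^{\gam\beta_R}\dq t_2\cdots\int_{t_{N-1}}^{\gam\beta_R}\dq t_N\,.
\end{equation}
Fix $\rho$ with $\max(\beta_L,\beta_R)<\rho<1$. For $g$ continuous on $[0,\rho]$, a Jackson integral with limits in $[0,\rho]$ is continuous in these limits and bounded by $2\sup|g|$. Hence
\begin{equation}\label{eq:bound}
|w_N(\vm)|\leq\Big(\frac{2}{1-\rho}\Big)^N\rho^{|\vm|}\,.
\end{equation}
In particular the sums in \eqref{eq:stat} converge absolutely, as does the normalisation
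\begin{equation}
c_N=\sum_{\vm}w_N(\vm)=\int\mathcal{D}_\gam t^N\prod_{i=1}^N\frac{1}{(1-t_i)^2}\,.
\end{equation}
The main result of \cite{FS} is the following.

\paragraph{Theorem.}
\emph{For all $N\geq1$ and $0<\gam,\beta_L,\beta_R<1$, the weights $w_N$ solve the stationarity condition \eqref{eq:stat}. Hence so does $\mu=w_N/c_N$, whenever $c_N\neq0$.}

\section{Proof of the stationarity condition}\label{sec:proof}

From now on, $I_j$ denotes the current \eqref{eq:current} for $w=w_N$.

\subsection{Currents as weights of a longer chain}

We claim that for all $\vn\in\mathbb{N}_0^N$, $0\leq j\leq N$ and $k\geq1$,
\begin{equation}\label{eq:insert}
I_j(\vn,k)=w_{N+1}(n_1,\ldots,n_j,k,n_{j+1},\ldots,n_N)-w_{N+1}(n_1,\ldots,n_j,k-1,n_{j+1},\ldots,n_N)\,.
\end{equation}
Adding $k$ particles to site $i$ multiplies the integrand of \eqref{eq:w} by $t_i^k$. With $t_0=\beta_L$ and $t_{N+1}=\beta_R$, the left-hand side is therefore
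\begin{equation}\label{eq:Iint}
I_j(\vn,k)=\int\mathcal{D}_\gam t^N\,\frac{t_j^k-(\gam t_{j+1})^k}{\br{k}}\prod_{i=1}^N\frac{t_i^{n_i}}{1-t_i}\,.
\end{equation}
On the right-hand side, call $u$ the integration variable of the inserted site. It runs from $t_j$ to $\gam\beta_R$ and carries the factor $(u^k-u^{k-1})/(1-u)=-u^{k-1}$.

For $j=N$ the integral over $u$ is the innermost one. It equals $(t_N^k-(\gam\beta_R)^k)/\br{k}$, and we obtain \eqref{eq:Iint}. For $j<N$ we integrate by parts. Let $g(t_{j+1})$ be the factor of site $j+1$ times the integrals over $t_{j+2},\ldots,t_N$, and put $G(u)=\int_u^{\gam\beta_R}g(t)\,\dq t$. The q-derivative of $G$ is $-g$, so the product rule \eqref{eq:prod} gives
\begin{equation*}
D_\gam\big(u^kG(u)\big)=\br{k}\,u^{k-1}G(u)-(\gam u)^kg(u)\,.
\end{equation*}
Integrating from $t_j$ to $\gam\beta_R$, where $G$ vanishes, we find
\begin{equation}\label{eq:parts}
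-\int_{t_j}^{\gam\beta_R}u^{k-1}G(u)\,\dq u=\int_{t_j}^{\gam\beta_R}\frac{t_j^k-(\gam t_{j+1})^k}{\br{k}}\,g(t_{j+1})\,\dq t_{j+1}\,.
\end{equation}
Performing the remaining integrals over $t_1,\ldots,t_j$ again yields \eqref{eq:Iint}. This proves \eqref{eq:insert}.

\subsection{Cancellation of the currents}

Fix $\vm$, and let $E_j=w_{N+1}(m_1,\ldots,m_j,0,m_{j+1},\ldots,m_N)$ be the weight with an empty site inserted into bond $j$. Summing \eqref{eq:insert} over $k$ and using \eqref{eq:bound} gives
\begin{equation}\label{eq:res}
\sum_{k=1}^\infty I_j(\vm,k)=-E_j\,.
\end{equation}
Thus the last sum in \eqref{eq:stat} equals $E_0-E_N$.

Next consider a site $i$. Write $r=m_i$ and $W(x,y)=w_{N+1}(m_1,\ldots,m_{i-1},x,y,m_{i+1},\ldots,m_N)$. By \eqref{eq:insert}, the contribution of this site to \eqref{eq:stat} is
\begin{equation}\label{eq:site}
\sum_{k=1}^{r}\Big[W(k,r-k)-W(k-1,r-k)-W(r-k,k)+W(r-k,k-1)\Big]\,.
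\end{equation}
The second and fourth terms both run over all pairs with $x+y=r-1$, so they cancel. The first and third run over all pairs with $x+y=r$, except for $(0,r)$ and $(r,0)$ respectively. Hence \eqref{eq:site} equals $W(r,0)-W(0,r)=E_i-E_{i-1}$, which is also correct for $r=0$. The left-hand side of \eqref{eq:stat} is therefore
\begin{equation}
\sum_{i=1}^N(E_i-E_{i-1})+E_0-E_N=0\,,
\end{equation}
and the theorem is proved.\hfill$\square$

\section{Normalisation and particle current}\label{sec:norm}

The Jackson integrals in \eqref{eq:w} are signed sums, and $c_N$ can vanish. We therefore complement the theorem with the following statement.

\medskip\noindent
\emph{If $\beta_L\notin\{\gam\beta_R,\ldots,\gam^N\beta_R\}$, then $c_N\neq0$, and $\mu=w_N/c_N$ is strictly positive and is the unique stationary distribution. At the $N$ excluded values $w_N$ vanishes identically. There $w_N/c_N$ extends continuously in $\beta_L$, and the extension has the same two properties.}

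\subsection{Positivity and uniqueness}\label{sec:pos}

Let $v$ be a real solution of \eqref{eq:stat}, not identically zero, with $|v(\vm)|\leq C\rho^{|\vm|}$. Write $Q(\vm',\vm)$ for the jump rates and $R(\vm)=O(1+|\vm|)$ for the total rate of leaving $\vm$. The stationarity condition implies
\begin{equation}
R(\vm)\,|v(\vm)|\leq\sum_{\vm'\neq\vm}|v(\vm')|\,Q(\vm',\vm)\,.
\end{equation}
Both sides have the same finite sum over $\vm$, so equality holds for every $\vm$. Thus $|v|+v$ and $|v|-v$ are non-negative solutions. The process is irreducible, so each of them is either zero everywhere or positive everywhere. Their product is zero, and hence $v$ has a constant strict sign.

The process does not explode, because injections occur at a finite constant rate and between two injections it stays in a finite set. For an irreducible non-explosive chain, a probability vector that solves the master equation is the unique stationary distribution \cite[Sections~3.5 and~3.6]{Norris}. So $v/\sum_{\vm}v(\vm)$ is strictly positive and is the unique stationary distribution.

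\subsection{Zeros of the normalisation}

Regard the weights as functions $w_N(\vm;s)$ of $s=\beta_L$. With $w_0=1$ they obey
\begin{equation}\label{eq:rec}
w_N(m_1,\ldots,m_N;s)=\int_s^{\gam\beta_R}\frac{t^{m_1}}{1-t}\,w_{N-1}(m_2,\ldots,m_N;t)\,\dq t\,.
\end{equation}
By induction they are holomorphic on the disc $|s|\leq\rho$ and satisfy \eqref{eq:bound} there. For $s=\gam^j\beta_R$, the integral \eqref{eq:rec} is a finite sum over the points $t=\gam^\ell\beta_R$ with $1\leq\ell<j$. A second induction thus shows that $w_N(\vm;s)$ vanishes at the $N$ simple zeros of
\begin{equation}
P_N(s)=\prod_{j=1}^N\frac{\gam^j\beta_R-s}{\br{j}}\,.
\end{equation}
Consequently $v=w_N/P_N$ is holomorphic on the disc. By the maximum principle, $|v(\vm;s)|\leq C\rho^{|\vm|}$ with $C$ independent of $s$ and $\vm$. By the theorem and dominated convergence, $v$ solves \eqref{eq:stat} for every $\beta_L=s\in(0,\rho)$, including the zeros of $P_N$.

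It remains to see that $v$ is never identically zero. One checks directly that $D_\gam P_N=-P_{N-1}$ and $P_N(\gam\beta_R)=0$, with $P_0=1$. Hence $\int_s^{\gam\beta_R}P_{N-1}(t)\,\dq t=P_N(s)$, and
\begin{equation}
\sum_{\vm\in\{0,1\}^N}(-1)^{|\vm|}\,w_N(\vm;s)=\int\mathcal{D}_\gam t^N\,1=P_N(s)\,.
\end{equation}
The same alternating sum of $v$ therefore equals $1$ for all $s$, and Section~\ref{sec:pos} applies. In particular, $\sum_{\vm}v(\vm;s)$ is a continuous function without zeros on $(0,\rho)$. Since $w_N=P_Nv$ and $c_N=P_N\sum_{\vm}v(\vm;s)$, the statement above follows.

\subsection{Particle current}

Multiply \eqref{eq:insert} by $k$, and sum by parts over $k$ and then over $\vn$. For $c_N\neq0$, this gives the mean number of particles that cross bond $j$ per unit time, counted from left to right:
\begin{equation}
\frac{1}{c_N}\sum_{\vn}\sum_{k=1}^\infty k\,I_j(\vn,k)=-\frac{c_{N+1}}{c_N}\,.
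\end{equation}
This is the counterpart of the formula $Z_{N-1}/Z_N$ for the current of the open exclusion process \cite{DEHP}.

\section{Conclusion}\label{sec:con}

We have derived the steady state formula of \cite{FS} from the single identity \eqref{eq:insert}. The rates and the q-calculus enter only in the proof of this identity. The cancellation that follows applies to any weights that satisfy it and decay at large occupation numbers. The argument also gives the stationary probability current along every transition in closed form.

The MADM is a special case of the open q-Hahn process \cite{F22}, whose rates in general depend on the occupation of the departure site. We do not know whether its currents admit a similar description by inserting a site.

\appendix
\section{Rules of q-calculus}\label{app:q}

The following facts are standard, see e.g.~\cite{KC}. All functions are continuous on $[0,\rho]$, and for $u>0$ the q-derivative is
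\begin{equation}
D_\gam h(u)=\frac{h(u)-h(\gam u)}{(1-\gam)u}\,.
\end{equation}
If $g=D_\gam h$, the series \eqref{eq:jackson} telescopes to $h(a)-h(0)$. For any $g$, replacing $a$ by $\gam a$ in \eqref{eq:jackson} removes the term $\ell=0$. These two observations give
\begin{equation}
\int_a^bD_\gam h(u)\,\dq u=h(b)-h(a)\,,\qquad D_\gam\int_u^bg(t)\,\dq t=-g(u)\,.
\end{equation}
Finally, $u^kh(u)-(\gam u)^kh(\gam u)=(1-\gam^k)u^kh(u)+(\gam u)^k\big(h(u)-h(\gam u)\big)$, that is
\begin{equation}\label{eq:prod}
D_\gam\big(u^kh(u)\big)=\br{k}\,u^{k-1}h(u)+(\gam u)^kD_\gam h(u)\,.
\end{equation}
The choice $h=1$ yields $\int_a^bu^{k-1}\,\dq u=(b^k-a^k)/\br{k}$.

\begin{thebibliography}{99}

\bibitem{SW}
T.~Sasamoto and M.~Wadati, ``One-dimensional asymmetric diffusion model without exclusion,'' \emph{Phys. Rev. E} \textbf{58} (1998) 4181.

\bibitem{F22}
R.~Frassek, ``Integrable boundaries for the q-Hahn process,'' arXiv:2205.10512.

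\bibitem{FS}
R.~Frassek and I.~M.~Sz\'ecs\'enyi, ``The steady state of the boundary-driven multiparticle asymmetric diffusion model,'' \emph{J. Phys. A} \textbf{57} (2024) 095205, arXiv:2311.03603.

\bibitem{FGK}
R.~Frassek, C.~Giardin\`a and J.~Kurchan, ``Non-compact quantum spin chains as integrable stochastic particle processes,'' \emph{J. Stat. Phys.} \textbf{180} (2020) 135.

\bibitem{FG}
R.~Frassek and C.~Giardin\`a, ``Exact solution of an integrable non-equilibrium particle system,'' \emph{J. Math. Phys.} \textbf{63} (2022) 103301.

\bibitem{CFGGT}
G.~Carinci, C.~Franceschini, D.~Gabrielli, C.~Giardin\`a and D.~Tsagkarogiannis, ``Solvable stationary non equilibrium states,'' \emph{J. Stat. Phys.} \textbf{191} (2024) 10, arXiv:2307.02793.

\bibitem{CFFGR}
G.~Carinci, C.~Franceschini, R.~Frassek, C.~Giardin\`a and F.~Redig, ``Large deviations and additivity principle for the open harmonic process,'' arXiv:2307.14975.

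\bibitem{GRT}
C.~Giardin\`a, F.~Redig and B.~van Tol, ``Intertwining and propagation of mixtures for generalized KMP models and harmonic models,'' \emph{J. Stat. Phys.} \textbf{192} (2025) 21, arXiv:2406.01160.

\bibitem{F25}
R.~Frassek, ``Steady state representations for the harmonic process,'' arXiv:2507.20436.

\bibitem{vT}
B.~van Tol, ``Sitewise generator decomposition and non-equilibrium steady states for generalized zero-range processes,'' arXiv:2611.11485.

\bibitem{Liggett}
T.~M.~Liggett, ``Ergodic theorems for the asymmetric simple exclusion process,'' \emph{Trans. Amer. Math. Soc.} \textbf{213} (1975) 237.

\bibitem{DDM}
B.~Derrida, E.~Domany and D.~Mukamel, ``An exact solution of a one-dimensional asymmetric exclusion model with open boundaries,'' \emph{J. Stat. Phys.} \textbf{69} (1992) 667.

\bibitem{DEHP}
B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, ``Exact solution of a 1D asymmetric exclusion model using a matrix formulation,'' \emph{J. Phys. A} \textbf{26} (1993) 1493.

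\bibitem{Norris}
J.~R.~Norris, \emph{Markov Chains}, Cambridge University Press, 1997.

\bibitem{KC}
V.~Kac and P.~Cheung, \emph{Quantum Calculus}, Springer, 2002.

\end{thebibliography}

\end{document}
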